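\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbf{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Om}{\tilde\Omega}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf A Short Proof of Global Existence for Three-Dimensional Incompressible Isotropic Viscoelasticity, Uniformly in the Viscosity}

\vspace{.2in}

{\bf Abstract}

\begin{quote}
A short proof is given of Kessenich's theorem that small motions of an incompressible isotropic viscoelastic material exist for all time, with a smallness condition independent of the viscosity. General strain energies and all viscosities $\nu\ge0$ are treated by one argument. Decay in time comes from Hardy's inequality applied to a potential of the solution. The null condition comes from invariance under a rotation through the angle $\pi$.
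\end{quote}
\end{center}

\section{Introduction}

The subject of this paper is the motion of an incompressible isotropic viscoelastic material which fills space and starts near equilibrium. Kessenich \cite{K} proved that the motion is global in time under a smallness condition which does not involve the viscosity. He also showed that a low order energy stays bounded and that a high order energy grows at most like a small power of time. A simpler proof of this theorem is presented here.

The hyperbolic approach to the problem descends from the null condition of Klainerman \cite{Kl} and Christodoulou \cite{C}. Klainerman and Sideris \cite{KS} showed how the scaling operator can make up for the absence of Lorentz invariance. Global existence was then obtained for compressible elasticity under a null condition by Sideris \cite{S} and Agemi \cite{A}, and for incompressible elasticity by Sideris and Thomases \cite{ST1,ST2}. For a fixed positive viscosity there is also a parabolic approach, due to Lin, Liu and Zhang \cite{LLZ1}, Chen and Zhang \cite{CZ}, and Lei, Liu and Zhou \cite{LLZ2}, in which the admissible data shrink with the viscosity.

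The work closest to the present one, after \cite{K} itself, is that of Jonov, Kessenich and Sideris \cite{JKS}, who streamlined the proof for Hookean materials and $\nu\le1$. Their argument rests on a time-integrated local energy estimate for the linearized viscous system, proved with cutoffs and an induction on the number of scaling operators. Lei and Wang \cite{LW} gave another proof for $\nu=0$, with light cone weights and a ghost weight, which even bounds the highest energy. Cai, Lei, Lin and Masmoudi \cite{CLLM} used tools of that kind to solve the viscous problem in two dimensions, and remarked that their method adapts to three. They assume $\nu\le1$ and refer to the parabolic approach for larger $\nu$.

Three observations shorten the argument. First, up to a viscous term and quadratic terms, the solution is the time derivative of a potential whose gradient is controlled by the energy. Local energy decay is then an immediate consequence of Hardy's inequality. Second, every cubic term in the energy identity is rotation invariant, while a half turn about the radial direction reverses the sign of a shear wave. This gives the null condition for all terms at once. Third, every term in the energy identity contains the velocity, so the viscous errors are controlled by the dissipation however large $\nu$ is. The light cone never appears in the proof. There are no weighted estimates for the linearized system, spectral projections or pressure bounds, and the a priori estimates need no induction on the scaling operator.

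Several ingredients are borrowed. The use of the scaling operator to gain a power of time, the weighted Sobolev inequality and the two levels of energy come from \cite{KS,S}. The formulation by the inverse deformation gradient and the improved decay of constrained components come from \cite{ST1,ST2,K}; see also \cite{LW}. Hardy's inequality is used in \cite{K} at a later stage, to turn local energy decay into pointwise decay. Potentials are used in \cite{CLLM} to display a null structure. Subtracting the viscous stress from the strain is the basic device of \cite{LLZ1,CZ,LLZ2}.

The equations, the notation and the theorem are given first. Local energy decay, the null condition and the Sobolev inequalities follow, and these are combined in the energy estimates. The only results assumed are the standard inequalities of Sobolev and Hardy and the classical local theory of symmetrizable systems, which is adapted to the present spaces in the last section.

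\section{The Equations of Motion}

Let $X(t,x)$ be the material point located at $x$ at time $t$, let $H=\nabla X$ and $F=H^{-1}$, and let $v$ be the velocity. We write $(\nabla v)^i_j=\partial_jv^i$ and $(\nabla\cdot T)^i=\partial_jT^i_j$, and sum over repeated indices. The system of \cite{K} is
\begin{equation}\label{pde}
\begin{aligned}
&\partial_tH+v\cdot\nabla H+H\nabla v=0,\\
&\partial_tv+v\cdot\nabla v+\nabla p=\nabla\cdot T+\nu\Delta v,\qquad T=W'(F)F^\top,
\end{aligned}
\end{equation}
with the constraints
\begin{equation}\label{con}
\nabla\cdot v=0,\qquad \det H=1,\qquad \partial_jH^i_k=\partial_kH^i_j .
\end{equation}
The strain energy $W$ is smooth, $W(QF)=W(FQ)=W(F)$ for $Q\in SO(3)$, and $W'(I)=0$. With the shear speed normalized to one,
\[
W''(I)[K,K]=|K|^2+\tr(K^2)+(c_1^2-2)(\tr K)^2 .
\]
The Oldroyd B model is the case $W=\frac12|F|^2-\log\det F$.

Put $G=H-I$ and $U=(G,v)$. Let $\PP$ be the Leray projection, and for pairs set $\PP(K,w)=(K,\PP w)$. A map between spaces of tensors is called \emph{isotropic} if it commutes with the action of $SO(3)$. We need the equations in two forms.

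\medskip\noindent\textit{Symmetric form.}
Define a symmetric operator $A=A(H)$ on matrices by
\[
AK\cdot K=W''(F)[FKF,FKF]+(\tr K)^2-\tr(K^2)-(c_1^2-1)(\tr FK)^2 .
\]
It is isotropic, and $A(I)$ is the identity. The Piola identity $\partial_lF^l_j=0$ and the formula $\partial_lF=-F(\partial_lH)F$ give, for $w\in\R^3$,
\[
-w\cdot(\nabla\cdot T)=W''(F)[F(\partial_lH)F,\,F(Hw\otimes e_l)F]=A\,\partial_lH\cdot(Hw\otimes e_l).
\]
The trace terms of $A$ contribute nothing here, because $\partial_lH^l_j=\partial_j\tr H$ and $\tr(F\partial_lH)=0$ by \eqref{con}. Hence
\begin{equation}\label{sym}
\partial_tU+\PP\,(v\cdot\nabla U+B^l\partial_lU)=(0,\nu\Delta v),
\end{equation}
where $B^l(K,w)=(Hw\otimes e_l,\,H^\top(AK)e_l)$. If $\Sigma(K,w)=(AK,w)$, then $\Sigma B^l$ is symmetric.

\medskip\noindent\textit{Divergence form.}
The functions
\[
q_0=1+\tr G-\det(I+G),\qquad q_1=T+G+G^\top+(c_1^2-2)(\tr G)I-v\otimes v
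\]
of $U$ are smooth, isotropic and $O(|U|^2)$. By \eqref{con} we have $\tr G=q_0$, $\nabla\cdot G^\top=\nabla q_0$ and $\PP\nabla\cdot G=\nabla\cdot G-\nabla q_0$. Therefore
\begin{equation}\label{div}
\partial_tG+\nabla(v+Gv)=0,\qquad
\partial_tv+\nabla\cdot G-\nu\Delta v=\nabla q_0+\PP\nabla\cdot q_1 .
\end{equation}

\section{Notation and Vector Fields}

We write $\norm{\cdot}$ for the norm of $L^2(\R^3)$, and $r=|x|$, $\omega=x/r$, $\jb{t}=(1+t^2)^{1/2}$. Fix integers
\[
\kappa\ge14,\qquad \mu=\kappa-4,\qquad m=\mu-3,\qquad\text{so that } 2m\ge\kappa .
\]
Except in Section \ref{local}, implied constants depend only on $W$ and $\kappa$.

Let $S=t\partial_t+r\partial_r$ and $\Omega=x\wedge\nabla$, so that
\begin{equation}\label{polar}
\nabla=\omega\partial_r-r^{-1}\omega\wedge\Omega .
\end{equation}
Let $\Om_i$ be the Lie derivative of tensor fields along $\Omega_i$. It differs from $\Omega_i$ by a constant matrix. Put $\Upsilon=(\partial_1,\partial_2,\partial_3,\Om_1,\Om_2,\Om_3)$. The letter $Z$ always denotes an operator
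\[
Z=S^a\Upsilon^\alpha\qquad\text{with}\qquad |Z|=a+|\alpha|\le\kappa,\quad a\le\kappa-3 .
\]
The commutator of any two of these vector fields lies in the span of $\Upsilon$. The fields $\Upsilon$ commute with gradient, divergence and curl, and $\partial S=(S+1)\partial$ for $\partial=\partial_t,\partial_i$. Consequently $Zv$ is divergence free and the rows of $ZG$ are curl free. An operator which commutes with translations, rotations and space-time dilations, such as $\PP$, commutes with every $Z$.

Set
\[
|f|_k^2=\sum_{|Z|\le k}|Zf|^2,\qquad \norm{f}_k=\norm{\,|f|_k}.
\]
If $\phi$ is smooth and isotropic, so are its derivatives, and the chain rule holds for $\Om$ as it does for $\partial_i$ and $S$. Thus for $|Z|\ge1$,
\begin{equation}\label{chain}
Z\phi(U)=\sum\phi^{(j)}(U)[Z_1U,\dots,Z_jU],
\end{equation}
summed over the partitions of $Z$ into subwords. At most one $Z_i$ has order above $m$. It follows that, when $|U|_m$ is small and $k\le\kappa$,
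\begin{equation}\label{prod}
|q_0|_k+|q_1|_k\lesssim|U|_m|U|_k,\qquad |Gv|_k\lesssim|G|_m|v|_k+|G|_k|v|_m .
\end{equation}

\section{Energies and Statement of the Main Theorem}

For initial data, $\norm{U_0}_k$ is defined with $r\partial_r$ in place of $S$. For a solution let
\[
\E_k(t)=\norm{U(t)}_k^2+\nu\int_0^t\norm{\nabla v}_k^2\,d\tau .
\]
Throughout, terms with the coefficient $\nu$ are omitted when $\nu=0$.

\begin{theorem}\label{main}
Let $M>0$ and $0<\delta<1$. There are constants $\varepsilon>0$ and $C'$, depending only on $W$, $\kappa$, $M$ and $\delta$, with the following property. Suppose that $X_0$ is a diffeomorphism of $\R^3$ with $\det\nabla X_0=1$, that $\nabla\cdot v_0=0$, and that $U_0=(\nabla X_0-I,v_0)$ satisfies
\[
\norm{U_0}_\kappa^2\le M,\qquad \norm{U_0}_\mu^2\le\varepsilon .
\]
Then for every $\nu\ge0$ the system \eqref{pde}, \eqref{con} has a unique global solution with these data such that $ZU\in C([0,\infty);L^2)$ for all $Z$. For all $t\ge0$,
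\begin{equation}\label{bounds}
\E_\mu(t)\le C'\norm{U_0}_\mu^2,\qquad \E_\kappa(t)\le C'\norm{U_0}_\kappa^2\,\jb{t}^\delta .
\end{equation}
\end{theorem}

The energies $E_{\kappa-4,\kappa-4}$ and $E_{\kappa,\kappa-3}$ of \cite{K} are equivalent to $\norm{U}_\mu^2$ and $\norm{U}_\kappa^2$. So this is Theorem 4.1 of \cite{K}, which is stated there for $\kappa\ge17$.

In Sections \ref{decay}--\ref{estimates}, $U$ is the local solution given by Lemma \ref{loc}, on a time interval where
\begin{equation}\label{small}
\E_\mu(t)\le\eta^2 .
\end{equation}
The small constant $\eta$ depends only on $W$, $\kappa$ and $\delta$. By Sobolev embedding, $|U|_m\lesssim\eta$.

\section{Local Energy Decay from Hardy's Inequality}\label{decay}

Define
\[
\K U=-(\nabla\Delta^{-1}v,\ \Delta^{-1}\nabla\cdot G),\qquad U^\flat=(G^\flat,v^\flat)=\partial_t\K U .
\]
Apply $\Delta^{-1}\nabla\cdot$ to the first equation in \eqref{div} and $\nabla\Delta^{-1}$ to the second. The rows of $G$ are gradients, so $\nabla\Delta^{-1}\nabla\cdot G=G$, and we find
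\begin{equation}\label{split}
v=v^\flat-Gv,\qquad G=G^\flat+G^\sharp,\qquad
G^\sharp=\nu\nabla v+\nabla\Delta^{-1}(\nabla q_0+\PP\nabla\cdot q_1).
\end{equation}

\begin{lemma}\label{led}
For $k\le\mu$ we have $t\,\norm{r^{-1}|U^\flat|_k}\lesssim\norm{U}_{k+1}$.
\end{lemma}

\begin{proof}
The multiplier $\K$ is isotropic and homogeneous of degree $-1$. Hence it maps $L^2$ to $\dot H^1$, $S\K=\K(S+1)$, and $\partial_t\K$ commutes with $Z$. Since $t\partial_t=S-r\partial_r$,
\[
t\,r^{-1}ZU^\flat=r^{-1}\K(S+1)ZU-\partial_r\K ZU .
\]
By Hardy's inequality $\norm{r^{-1}f}\le2\norm{\nabla f}$, the right side has norm $\lesssim\norm{SZU}+\norm{ZU}$. For $|Z|\le\mu$, the operator $SZ$ contains $S$ at most $\kappa-3$ times, as required.
\end{proof}

\section{The Null Condition and Half Turns}

Let $Q=2\omega\otimes\omega-I\in SO(3)$ be the half turn about $\omega$, and write $QY$ for its action on a tensor $Y$. Take an orthonormal frame consisting of $\omega$ and two tangential vectors. Then $Q$ changes the sign of the components of $Y$ with an odd number of tangential indices and fixes the others.

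\begin{lemma}\label{null}
If $c$ is a rotation invariant trilinear form on tensors, then
\[
|c[Y_1,Y_2,Y_3]|\le|c|\sum_{i=1}^3|Y_i+QY_i|\prod_{j\ne i}|Y_j| .
\]
\end{lemma}

\begin{proof}
Invariance gives $2c[Y_1,Y_2,Y_3]=c[Y_1,Y_2,Y_3]-c[-QY_1,-QY_2,-QY_3]$. Estimate the difference by changing one argument at a time.
\end{proof}

\section{Weighted Sobolev Inequalities}

\begin{lemma}\label{sob}
For any tensor field $f$ and $k\le\kappa-2$,
\begin{equation}\label{sob1}
\jb{r}|f|_k\lesssim\norm{f}_{k+2},\qquad |f|_k\lesssim\norm{r^{-1}|f|_{k+2}} .
\end{equation}
Let $f\in H^3$ be a vector field. Suppose that $\nabla\cdot f=0$ and $g=\omega\cdot f$, or that $\nabla\wedge f=0$ and $g=\omega\wedge f$. Then
\begin{equation}\label{sob2}
r^{3/2}|g|\lesssim\sum_{|\alpha|\le3}\norm{\Omega^\alpha f}.
\end{equation}
\end{lemma}

\begin{proof}
On a shell $D=\{j\le r\le j+1\}$ with $j\ge1$, the embedding $H^2\subset L^\infty$ for the product manifold $[j,j+1]\times S^2$ gives
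\[
\sup_D|f|\lesssim\jb{j}^{-1}\sum_{|\alpha|\le2}\norm{\Upsilon^\alpha f}_{L^2(D)} .
\]
For $j=0$ this is the usual embedding on the unit ball. Applying it to $Zf$ proves \eqref{sob1}.

In both cases of \eqref{sob2}, formula \eqref{polar} shows that $|\partial_rg|\lesssim r^{-1}|\Omega f|$. Hence
\[
|g(r\omega)|\lesssim\int_r^\infty|\Omega f(s\omega)|\,\frac{ds}{s}
\lesssim r^{-3/2}\Big(\int_0^\infty\sup_{|y|=s}|\Omega f(y)|^2\,s^2\,ds\Big)^{1/2},
\]
and it remains to use $H^2(S^2)\subset L^\infty(S^2)$.
\end{proof}

By a \emph{factor} we mean one of the tensors $Zv$, $ZG$, which have order $|Z|$, or $\nabla Zv$, $\nabla ZG$, which have order $|Z|+1$.

\begin{corollary}\label{even}
If $Y$ is a factor of order at most $\mu$, then $|Y+QY|\lesssim r^{-3/2}\norm{U}_\kappa$ for $r\ge1$.
\end{corollary}

\begin{proof}
We must bound the components of $Y$ with an even number of tangential indices. If $Y=Zv$, the only one is $\omega\cdot Zv$, and \eqref{sob2} applies.

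Otherwise $Y$ has one upper index and is curl free in each lower index. So \eqref{sob2} bounds every component with a tangential lower index, and only the purely radial component is left. Up to components already bounded, it is a component of the trace of $Y$ over the upper and first lower index. This trace is $0$, $Zq_0$ or $\nabla Zq_0$. By \eqref{prod} and \eqref{sob1} it is $\lesssim|U|_m|U|_\mu\lesssim r^{-2}\norm{U}_\kappa$.
\end{proof}

\section{Nonlinear Decay and the Energy Identity}

The nonlinear terms will be measured by
\[
\Pi_k=|U|_k|v|_m+|v|_k|U|_m .
\]
We abbreviate $d=\norm{\nabla v}_\mu$.

\begin{lemma}\label{boot}
For every $\rho\ge1$,
\begin{align}
\norm{\Pi_\kappa}&\lesssim\jb{t}^{-1}\norm{U}_\mu\norm{U}_\kappa+\nu d\,\norm{\nabla v}_\kappa,\label{pi1}\\
\norm{\Pi_\mu}_{L^2(r\le\rho)}&\lesssim\rho\jb{t}^{-2}\norm{U}_\mu\norm{U}_\kappa+\nu d^2 .\label{pi2}
\end{align}
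\end{lemma}

\begin{proof}
For $t\le1$ both bounds follow from $|U|_m\lesssim\norm{U}_\mu$. Let $t\ge1$, and put $b=\norm{U}_\mu/t$ and $b'=\rho\norm{U}_\kappa/t\ge b$. Since $m+3=\mu$, Lemma \ref{led} and \eqref{sob1} give
\[
|U^\flat|_m\lesssim b,\qquad \norm{\,|U^\flat|_\mu}_{L^2(r\le\rho)}\lesssim b' .
\]

By \eqref{split} and \eqref{prod}, $|v|_k\lesssim|v^\flat|_k+\eta|v|_k+|G|_k|v|_m$. Take $k=m$ and then $k=\mu$, absorbing the small terms. We also have $|v|_m\lesssim d$ by \eqref{sob1} and Hardy's inequality. Thus
\begin{equation}\label{vdec}
|v|_m\lesssim\min(b,d),\qquad \norm{\,|v|_\mu}_{L^2(r\le\rho)}\lesssim b' .
\end{equation}

The operators acting on $q_0$ and $q_1$ in \eqref{split} are bounded on $L^2$ and commute with $Z$. So \eqref{prod} and \eqref{sob1} give
\[
\norm{G^\sharp}_\mu\lesssim\nu d+\eta\sup_x|U|_m\lesssim\nu d+\eta\,(b+\norm{G^\sharp}_\mu).
\]
Hence $\norm{G^\sharp}_\mu\lesssim b+\nu d$, and by \eqref{sob1} once more,
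\begin{equation}\label{udec}
|U|_m\lesssim b+\nu d/r,\qquad \norm{\,|U|_\mu}_{L^2(r\le\rho)}\lesssim b'+\nu d .
\end{equation}

We now have
\[
\Pi_k\lesssim\min(b,d)\,|U|_k+b\,|v|_k+\nu d\,r^{-1}|v|_k .
\]
By Hardy's inequality the last term has norm $\lesssim\nu d\norm{\nabla v}_k$. With $k=\kappa$ this proves \eqref{pi1}. With $k=\mu$, the local bounds in \eqref{vdec} and \eqref{udec} give $\norm{\Pi_\mu}_{L^2(r\le\rho)}\lesssim bb'+\nu d^2$, which is \eqref{pi2}.
\end{proof}

We turn to the energy identity. For $Z=S^a\Upsilon^\alpha$ put $\tilde Z=(S-1)^a\Upsilon^\alpha$. Applying $(S+1)^a\Upsilon^\alpha$ to \eqref{sym} gives
\begin{equation}\label{comm}
\partial_tZU+\PP\,(v\cdot\nabla ZU+B^l\partial_lZU+N_Z)=(0,\nu\Delta\tilde Zv),
\end{equation}
where
\[
N_Z=\sum\big(Z'v\cdot\nabla Z''U+(Z'B)^l\partial_lZ''U\big).
\]
The sum is over the splittings of $Z$ into two subwords with $|Z'|\ge1$, and $B$ is regarded as a tensor field. Integrate \eqref{comm} against $\Sigma ZU$, which is fixed by $\PP$. The symmetry of $\Sigma B^l$ and the equation for $H$ give
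\begin{equation}\label{id}
\frac12\frac{d}{dt}\int\Sigma ZU\cdot ZU+\nu\int\nabla Zv\cdot\nabla\tilde Zv=\int R_Z,
\end{equation}
\[
R_Z=-\tfrac12\big(A'(H)[H\nabla v]\big)ZG\cdot ZG+\tfrac12\big(\partial_l(\Sigma B^l)\big)ZU\cdot ZU-\Sigma ZU\cdot N_Z .
\]

\begin{lemma}\label{rem}
Let $k\in\{\mu,\kappa\}$ and $|Z|\le k$. Then $|R_Z|\lesssim|U|_k\Pi_k$. If $k=\mu$ and $r\ge1$, then also $|R_Z|\lesssim r^{-3/2}\norm{U}_\kappa|U|_\mu^2$.
\end{lemma}

\begin{proof}
By \eqref{chain}, $R_Z$ is a sum of terms $c(G)[Y_1,\dots,Y_n]$ with $n\ge3$, where $c$ is smooth and isotropic and the $Y_i$ are factors of order at most $k$. One factor is $ZG$ or $Zv$, and the orders of the others add up to at most $k+1\le2m+1$. So at most two factors have order above $m$.

Each term has a factor formed from $v$. This is visible in the first term of $R_Z$ and in the first term of $N_Z$. In the others, $\Sigma$ is block diagonal and $B$ is block off-diagonal, so a $G$ component is always paired with a $v$ component. If the $v$ factor is one of the two of highest order, the term is $O(|U|_k|v|_k|U|_m)$. If not, it is $O(|U|_k^2|v|_m)$. This proves the first bound.

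Let $k=\mu$. Discard the terms with $n\ge4$, and replace $c(G)$ by $c(0)$ in the rest. The error is $O(|U|_m^2|U|_\mu^2)$, and $|U|_m^2\lesssim r^{-2}\norm{U}_\kappa$ by \eqref{sob1} and \eqref{small}. Each $c(0)$ is a rotation invariant trilinear form, so Lemma \ref{null} and Corollary \ref{even} give the second bound.
\end{proof}

\section{High and Low Energy Estimates}\label{estimates}

\begin{proof}[Proof of Theorem \ref{main}]
For $0<\theta<1$ and $k\in\{\mu,\kappa\}$ let
\[
E_k=\frac12\sum_{|Z|\le k}\theta^{2a}\int\Sigma ZU\cdot ZU,\qquad Z=S^a\Upsilon^\alpha .
\]
The difference $\theta^a(S-1)^a-(\theta S)^a$ is a combination of the $(\theta S)^j$, $j<a$, with coefficients $O(\theta)$. Therefore
\[
\sum_{|Z|\le k}\theta^{2a}\int\nabla Zv\cdot\nabla\tilde Zv\ge(1-C\theta)\sum_{|Z|\le k}\theta^{2a}\norm{\nabla Zv}^2 .
\]
Fix $\theta=\theta(\kappa)$ with $C\theta\le\frac12$. Then $E_k\sim\norm{U}_k^2$, and \eqref{id} gives, for some $c_0=c_0(\kappa)>0$,
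\begin{equation}\label{en}
E_k'+2c_0\nu\norm{\nabla v}_k^2\le\sum_{|Z|\le k}\int|R_Z| .
\end{equation}

\medskip\noindent\textit{High energy.}
By Lemma \ref{rem} and \eqref{pi1}, the right side of \eqref{en} for $k=\kappa$ is
\[
\lesssim\eta\jb{t}^{-1}E_\kappa+\nu d\,\norm{\nabla v}_\kappa E_\kappa^{1/2}.
\]
Young's inequality yields
\[
E_\kappa'+c_0\nu\norm{\nabla v}_\kappa^2\le C\big(\eta\jb{t}^{-1}+\nu d^2\big)E_\kappa .
\]
Since $\nu\int_0^td^2\,d\tau\le\eta^2$, Gronwall's inequality gives
\begin{equation}\label{high}
\E_\kappa(t)\lesssim\norm{U_0}_\kappa^2\,\jb{t}^{C\eta}.
\end{equation}
We take $\eta$ so small that $C\eta\le\min(\delta,\frac15)$.

\medskip\noindent\textit{Low energy.}
Let $k=\mu$. Use the first bound of Lemma \ref{rem} and \eqref{pi2} where $r\le\rho$, and the second bound of that lemma where $r\ge\rho$. The right side of \eqref{en} is then
\[
\lesssim\big(\rho\jb{t}^{-2}+\rho^{-3/2}\big)\norm{U}_\kappa E_\mu+\eta\nu d^2 .
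\]
Choose $\rho=\jb{t}^{4/5}$ and absorb the last term. By \eqref{high},
\[
E_\mu'+c_0\nu d^2\lesssim\jb{t}^{-6/5}\norm{U}_\kappa E_\mu\lesssim M^{1/2}\jb{t}^{-11/10}E_\mu .
\]
Consequently
\begin{equation}\label{low}
\E_\mu(t)\le Ce^{C\sqrt M}\norm{U_0}_\mu^2 .
\end{equation}

Choose $\varepsilon$ with $Ce^{C\sqrt M}\varepsilon\le\eta^2/2$. Then \eqref{low} improves \eqref{small}, so by continuity \eqref{small} holds as long as the solution exists. By Lemma \ref{loc} the solution is global, and \eqref{high} and \eqref{low} give \eqref{bounds}. None of the constants depends on $\nu$.
\end{proof}

\section{Local Solutions}\label{local}

The following routine lemma is taken for granted in \cite{K}. In its proof, constants may depend on $\nu$, the solution and the time interval.

\begin{lemma}\label{loc}
There is $\eta_0=\eta_0(W)>0$ such that data as in Theorem \ref{main} with $\norm{U_0}_{H^3}<\eta_0$ have a unique solution $U\in C([0,t^*);H^\kappa)$ of \eqref{pde}, \eqref{con}. It continues as long as $\norm{U}_{H^3}\le\eta_0$. On compact time intervals, for every $Z$,
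\begin{equation}\label{reg}
ZU\in C_tL^2,\qquad \sqrt\nu\,\nabla Zv\in L^2_tL^2,
\end{equation}
and \eqref{id} holds in integrated form.
\end{lemma}

\begin{proof}
We use two classical facts about symmetrizable hyperbolic systems on $\R^3$; see \cite[Ch.~2]{M} and \cite[Ch.~16]{T}.
\begin{itemize}
\item[(i)] Data in $H^\kappa$, $\kappa\ge3$, give a unique local solution in $C_tH^\kappa$. It continues while it is bounded in $C^1$ and takes values in a compact set on which the symmetrizer is smooth and positive.
\item[(ii)] An $L^\infty_tL^2$ solution of a linear system with Lipschitz coefficients and symmetrizer, and with forcing in $L^1_tL^2$, lies in $C_tL^2$ and satisfies the energy identity.
\end{itemize}
Both are proved by mollifying and integrating against the symmetrizer times the unknown. These proofs apply to \eqref{sym}, as they do to the Euler and Navier--Stokes equations \cite[Ch.~17]{T}. Indeed, $\PP$ is an orthogonal projection commuting with $\Sigma$, derivatives and mollifiers, so it drops out. The viscous term has the favorable sign. It gives $\sqrt\nu\,\nabla v\in L^2_tH^\kappa$ in (i), and in (ii) it allows additional forcing $(0,\nu\Delta w)$ with $\sqrt\nu\,\nabla w\in L^2_tL^2$.

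The solution of \eqref{sym} has $\nabla\cdot v=0$. If $\varphi_t$ is the flow of $v$, then $H$ and $\nabla(X_0\circ\varphi_t^{-1})$ solve the same linear transport problem and so are equal. This gives \eqref{con}, and hence \eqref{pde}.

Suppose \eqref{reg} is known whenever $Z$ contains at most $n$ of the fields $S,\Om_i$. For $n=0$ this is (i). Let $\Gamma$ be one of these fields, and let $U_h$ be $U(e^ht,e^hx)$ or the rotation of $U$ through the angle $h$, accordingly. Then $U_h$ solves \eqref{sym} with viscosity $\nu_h=e^{-h}\nu$ or $\nu_h=\nu$. It has the regularity already known for $U$, uniformly for small $h$. The difference $V=U_h-U$ solves the linear system with the coefficients of \eqref{sym} and the forcing
\[
-\PP\big((v_h-v)\cdot\nabla U_h+(B^l(G_h)-B^l(G))\partial_lU_h\big)+\big(0,(\nu_h-\nu)\Delta v_h\big).
\]
Commute this system, as in \eqref{comm}, with all $Z$ of the induction hypothesis for which $Z\Gamma$ has order at most $\kappa$ and contains $S$ at most $\kappa-3$ times. In each product all factors but one have order at most $m$ and can be put in $L^\infty$. So the commutators and the first forcing term are $O(\sum\norm{ZV})$ in $L^2$. Also $\nu_h-\nu=O(\nu h)$ and $\norm{ZV(0)}=O(h)$. The energy inequality, with the weights $\theta^{2a}$, gives
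\[
\sup_t\norm{ZV}^2+\nu\int\norm{\nabla Z(v_h-v)}^2\,dt=O(h^2).
\]
Divide by $h^2$ and let $h\to0$. We obtain $Z\Gamma U\in L^\infty_tL^2$ and $\sqrt\nu\,\nabla Z\Gamma v\in L^2_tL^2$. The initial values pass to the limit because $\partial_tZV/h$ is bounded in $L^\infty_tH^{-2}$. Up to commutators covered by the hypothesis, the operators $Z\Gamma$ include all those needed for $n+1$. Finally, (ii) applied to \eqref{comm} gives continuity in time and \eqref{id}.
\end{proof}

\end{document}
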